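# Scalar waves from unbound orbits in a TS spacetime: the field and the radiation losses at all velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a scalar charge scattered by a Topological Star (TS), expanding in the strength $G$ of the background but not in the velocity. We find closed forms for the regular field along the orbit at order $G$, for its time integral and the radiated angular momentum through $G^2$, and for the radiated energy through $G^3$. The last result goes one order beyond existing TS calculations and appears to be new for a Schwarzschild black hole as well.

## I. Introduction

The scalar self-force on unbound orbits has been studied in two ways. The first expands in both the velocity (post-Newtonian, PN) and the field strength (post-Minkowskian, PM). Di Russo, Bianchi and Bini [1] applied it to a TS. They reconstructed the field through $O(G^2)$ to a few PN orders, and found the losses of energy and angular momentum through $O(G^2)$ at relative 1PN accuracy. Their follow-up [2] treats the scattering angle. For Schwarzschild, higher orders of this double expansion are in Ref. [3].

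The second way keeps the velocity exact. In Schwarzschild, Gralla and Lobo [4] found the $O(G)$ force. Barack et al. [5] found the angle through $O(G^3)$, which requires the losses through $O(G^2)$. Higher orders are known for gravitational waves [6–8], but those results do not determine the scalar flux or its TS counterpart.

Here we treat the TS at arbitrary velocity. Throughout, $O(G^n)$ means $n$ powers of the radii $r_s,r_b$, corresponding to $O(\epsilon^n)$ in Ref. [1]. The results are:

1. The field along the orbit, in closed form at $O(G)$ and as a quadrature at $O(G^2)$, Eqs. (4.8) and (4.9).
2. Its soft limit and the conservative scattering angle through $O(G^2)$, Eqs. (4.11) and (4.12).
3. The losses through $O(G^2)$, Eqs. (5.4)–(5.6). These sum the PN series begun in Ref. [1] and correct three of its coefficients.
4. The radiated energy at $O(G^3)$, Eqs. (5.9) and (5.12) with Table I. We have not found this order at arbitrary velocity in the literature, even for $r_b=0$.

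We use Hostler's Coulomb Green function [9] and Lambert's theorem, whose mutual relation is classical [10]. The first-order Green function is due to DeWitt and DeWitt and to Pfenning and Poisson [11]. The new step is to combine these tools so that the self-force integrals become convolutions on the hyperbolic plane. All expansions are asymptotic in large impact parameter at fixed velocity.

## II. Scalar self-force analysis

Consider the following problem in flat three-space, with $\rho=|\mathbf x|$. Section III puts the TS in this form.

$$\nabla^2\Psi+U\Psi-N\partial_t^2\Psi=-4\pi q\int d\sigma\,S\,\delta^4(x-x_p(\sigma)),\tag{2.1}$$

$$\frac{dt_p}{d\sigma}=\gamma N,\qquad \Big|\frac{d\mathbf x_p}{d\sigma}\Big|^2=P\equiv\gamma^2N-W,\qquad \frac{d^2\mathbf x_p}{d\sigma^2}=\tfrac12\nabla P .\tag{2.2}$$

Here $N=1+N_1/\rho+N_2/\rho^2+\dots$, and likewise for $W$ and $S$, while $U=U_4/\rho^4+\dots$. The coefficients with index 1 are $O(G)$. Those with index 2, and $U_4$, are $O(G^2)$.

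The orbit has asymptotic speed $v$, impact parameter $b$ and specific angular momentum $pb$. We write

$$\gamma=\cosh w,\quad p=\sinh w,\quad \lambda=\frac1v=\coth w,$$

$$P=p^2\Big(1+\frac{2A}{\rho}+\frac{2A_2}{\rho^2}+\dots\Big),\quad C=S_1-A,\quad D=N_1-A .$$

In terms of the regular field $\Psi_R$, the losses and the integrated self-interaction are

$$\Delta E=q\!\int\! d\sigma\,S\,\partial_t\Psi_R,\qquad \Delta J=-q\!\int\! d\sigma\,S\,\partial_\phi\Psi_R,\qquad \mathcal W=q\!\int\! d\sigma\,S\,\Psi_R .\tag{2.3}$$

We call the problem with only $N_1,W_1,S_1$ retained the *Coulomb model*, and treat the $O(G^2)$ coefficients as perturbations of it.

In the Coulomb model define

$$\Phi=-\tfrac14\ln N,\qquad \beta=\Phi+\tfrac12\ln W,\qquad \zeta=\Phi+\ln S-\tfrac12\ln W .$$

Equation (2.1) is then the minimally coupled wave equation in the metric $-e^{2\Phi}dt^2+e^{-2\Phi}d\mathbf x^2$. The particle has charge $q_E=qe^\zeta$ and acceleration $a_\mu=-\Pi_\mu{}^\nu\partial_\nu\beta$, where $\Pi$ projects orthogonally to its four-velocity $u$.

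The regular field is a tail integral plus local terms. With a dot denoting a proper-time derivative in this metric, the local terms are $\Psi_R^{\rm loc}=-\dot q_E$ and

$$\nabla_\mu\Psi_R^{\rm loc}=q_E\Big[-\tfrac1{12}\mathcal Ru_\mu+\Pi_{\mu\nu}\big(\tfrac13\dot a^\nu+\tfrac16\mathcal R^\nu{}_\alpha u^\alpha\big)\Big]+\dot q_Ea_\mu+\ddot q_Eu_\mu .$$

The bracket is Quinn's result [12]. By dimensional analysis, the terms with derivatives of $q_E$ contain no curvature. They follow from the flat-space regular field at a small displacement $\epsilon^\mu\perp u$, which is $-\dot q_E(1-\epsilon\cdot a)+\frac13q_E\,\epsilon\cdot\dot a$.

Take the Killing vector $\xi=\partial_t$ for $\Delta E$ and $\xi=-\partial_\phi$ for $\Delta J$, and put $e=-\xi\cdot u$. After integration by parts, the local contribution to either loss is

$$\int\! d\tau_E\Big\{e\Big[\dot q_E^2+q_E^2\Big(\frac{a^2}3+\frac{\mathcal R}{12}-\frac{\mathcal R_{uu}}6\Big)\Big]+\frac23q_E\dot q_E\dot e+q_E^2\Big(\frac{\mathcal R_{\xi u}}6-\frac13a^\mu u^\nu\nabla_\nu\xi_\mu\Big)\Big\}.\tag{2.4}$$

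The Ricci tensor is $\mathcal R_{tt}=e^{4\Phi}\nabla^2\Phi$ and $\mathcal R_{ij}=\delta_{ij}\nabla^2\Phi-2\partial_i\Phi\,\partial_j\Phi$. Since $N$ is harmonic, $\nabla^2\Phi=4\Phi'^2$, where a prime is $d/d\rho$. Equation (2.4) therefore gives

$$\begin{aligned}\Delta E_{\rm loc}&=\gamma q^2\!\int\! d\sigma\,e^{2\zeta}\Big[\mathcal V+\tfrac13\beta'\Phi'+\tfrac12\Phi'^2\Big],\\ \Delta J_{\rm loc}&=pb\,q^2\!\int\! d\sigma\,e^{2\zeta}\Big[\mathcal V+\tfrac13\beta'(\rho^{-1}-\Phi')-\tfrac56\Phi'^2\Big],\\ \mathcal V&=\frac{\beta'^2}3+\frac1W\Big[\Big(\frac{d\rho}{d\sigma}\Big)^2\Big(\zeta'^2-\frac23\zeta'\beta'+\frac{\beta'^2+\Phi'^2}3\Big)-\frac43P\Phi'^2\Big].\end{aligned}\tag{2.5}$$

## III. Top Star metric

The TS metric [13] is

$$ds^2=-f_sdt^2+\frac{dr^2}{f_sf_b}+r^2d\Omega^2+f_b\,dy^2,\qquad f_{s,b}=1-\frac{r_{s,b}}r .$$

As in Ref. [1], the field is independent of $y$ and the particle has no momentum along $y$. We give the particle the charge $qf_b^{\nu/2}$. The covariant five-dimensional coupling is $\nu=0$, while the mode integrals of Ref. [1] contain a factor $\sqrt{f_b}$, corresponding to $\nu=1$. The field equation is

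$$\partial_r(r^2f_sf_b\,\partial_r\psi)+\nabla_\Omega^2\psi-\frac{r^2}{f_s}\partial_t^2\psi=-4\pi qf_b^{\nu/2}\frac{d\tau}{dt}\,\delta(r-r_p)\,\delta^2(\Omega-\Omega_p).$$

Introduce

$$r=\rho+\frac{r_s+r_b}2+\frac{a_0^2}{4\rho},\qquad a_0=\frac{r_b-r_s}2,\qquad h=1-\frac{a_0^2}{4\rho^2},$$

so that $r^2f_sf_b=\rho^2h^2$ and $dr=h\,d\rho$. With $\Psi=\sqrt h\,\psi$ and $d\tau=Wd\sigma$, the field and geodesic equations become (2.1) and (2.2), where

$$W=\frac{r^2}{\rho^2},\qquad N=\frac W{f_s},\qquad S=\frac{Wf_b^{\nu/2}}{\sqrt h},\qquad U=-\frac{\nabla^2\sqrt h}{\sqrt h}.$$

Define

$$m_s=\frac{r_s}2,\qquad m_b=\frac{r_b}4,\qquad m_q=(1-2\nu)m_b,\qquad M=m_s+m_b .$$

Thus $M$ is the mass $M_{\rm TS}$ of the star. The expansion coefficients are

$$\begin{gathered}N_1=4M,\quad W_1=2m_s+4m_b,\quad S_1=2M+m_b+m_q,\quad A=2M+\frac{m_s}{p^2},\\ N_2=\tfrac{15}2m_s^2+6m_sm_b+6m_b^2,\quad W_2=\tfrac32m_s^2+2m_sm_b+6m_b^2,\\ U_4=\tfrac14(2m_b-m_s)^2,\quad A_2=\frac{\gamma^2N_2-W_2}{2p^2},\quad S_2\big|_{\nu=0}=W_2+\tfrac12U_4 .\end{gathered}\tag{3.1}$$

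At first order, $(\Phi,\beta,\zeta)=(-M,m_b,m_q)/\rho$.

The cap at $r=r_b$ does not affect the orders considered here. The regular static modes are the Legendre polynomials $\psi=\mathsf P_l\big((\rho+a_0^2/4\rho)/a_0\big)$. For these, $\Psi/\rho^l$ is a series in $a_0^2/\rho^2$ and has no decaying $\rho^{-l-1}$ admixture. This is what the Born series gives when integrals at $\rho=0$ are taken as finite parts.

The first trace of the cap is in the monopole, where $r^2f_sf_b\,\partial_r\psi=-\omega^2\int_{r_b}^r r^2dr/f_s$ at low frequency. The lower limit changes the field at $O(G^3)$. The radiative amplitude starts at $O(G)$, so this affects the radiated energy only at $O(G^4)$.

## IV. Self-force and unbound motions

### A. The Green function in the time domain

Let $R=|\mathbf x-\mathbf x'|$, $T=t-t'$ and $\mathsf Q_0(z)=\operatorname{arccoth}z$. Hostler's outgoing solution [9] of $(\nabla^2+\omega^2+\omega^2N_1/\rho)\mathcal G_\omega=-4\pi\delta^3$ is

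$$\mathcal G_\omega=-i\omega\int_1^\infty\! dz\,e^{i\omega[z(\rho+\rho')+N_1\mathsf Q_0(z)]}J_0\Big(\omega\sqrt{(\rho+\rho')^2-R^2}\,\sqrt{z^2-1}\Big).\tag{4.1}$$

Put $\hat\kappa=(\rho+\rho')/R$ and write $J_0$ as an average over an angle $\varphi$. The exponent becomes $i\omega[Rz'+N_1\mathsf Q_0(z)]$, with

$$z'=\hat\kappa z-\sqrt{\hat\kappa^2-1}\sqrt{z^2-1}\cos\varphi .$$

This is the hyperbolic law of cosines, and $dz\,d\varphi$ is the area element of the hyperbolic plane. We may therefore use $z'$ as the radial variable, which exchanges the roles of $z$ and $z'$. Transforming to the time domain gives

$$\mathcal G=\partial_T\int_1^\infty dz'\,\big\langle\delta(T-Rz'-N_1\mathsf Q_0(z))\big\rangle_\varphi .$$

Expanding in $N_1$, the tail ($T>R$) is

$$\begin{gathered}\mathcal G_{\rm tail}=\sum_{n\ge1}\frac{(-N_1)^n}{R^{n+2}}\,(\partial^{n+1}g_n)(\hat\lambda,\hat\kappa),\qquad \hat\lambda=\frac TR,\\ g_n(\lambda,\kappa)=\frac1{n!}\Big\langle\mathsf Q_0^n\big(\lambda\kappa-\sqrt{\lambda^2-1}\sqrt{\kappa^2-1}\cos\varphi\big)\Big\rangle_\varphi ,\end{gathered}\tag{4.2}$$

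where $\partial\equiv\partial_\lambda$. In particular $g_1=\mathsf Q_0(\max(\lambda,\kappa))$, which reproduces the first-order result [4, 11].

The $n$th term of $\partial_T\mathcal G_{\rm tail}$ is $(-N_1)^nR^{-n-3}\partial^{n+2}g_n$. The $n$th term of $-\partial_R\mathcal G_{\rm tail}$ is $(-N_1)^nR^{-n-3}\Theta_n$, where

$$\Theta_n=\partial^{n+1}(1+\lambda\partial_\lambda+\kappa\partial_\kappa)g_n .$$

### B. Equatorial unbound motion

In the Coulomb model the orbit is a Kepler hyperbola. With $B^2=A^2+b^2$,

$$\mathbf x_p=(B-A\cosh u,\ b\sinh u),\quad \rho=B\cosh u-A,\quad t=\lambda(B\sinh u+Du),\quad d\sigma=\frac{\rho\,du}p .\tag{4.3}$$

Take two points $u,u'=\bar u\pm\delta$ and define

$$X=B\cosh\bar u,\qquad Y=\sqrt{X^2-A^2},\qquad \kappa=\coth\delta,\qquad s=\sqrt{\kappa^2-1}=\frac1{\sinh\delta}.$$

Direct substitution gives Lambert's relations:

$$R=\frac{2Y}s,\quad \hat\lambda=\lambda\,\frac{X+Ds\delta}Y,\quad \hat\kappa=\frac{X\kappa-As}Y,\quad \partial_\phi R=b\,\frac{X-A\kappa/s}Y .\tag{4.4}$$

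The tail parts of $\mathcal W$, $\Delta E$ and $\Delta J$ are thus

$$\frac{2q^2}{p^2}\int d\bar u\int_1^\infty\frac{d\kappa}{s^2}\Big(X^2+\frac{B^2}{s^2}+\frac{2CX\kappa}s+C^2\Big)\Big\{\mathcal G_{\rm tail},\ \partial_T\mathcal G_{\rm tail},\ -\partial_\phi R\,\partial_R\mathcal G_{\rm tail}\Big\}.\tag{4.5}$$

The PM expansion is an expansion in $1/X$. The first-order shift of $(\hat\lambda,\hat\kappa)$ acts as $(s/X)\mathcal D$, and the second-order shift is $(\lambda,\kappa)A^2/(2X^2)$. Here

$$\mathcal D=\lambda D\delta\,\partial_\lambda-A\,\partial_\kappa ,\tag{4.6}$$

with derivatives acting only on $g_n$ or $\Theta_n$. The $\bar u$ integrals are

$$\int\frac{d\bar u}{X^j}=\frac{c_j}{B^j},\qquad c_1=\pi,\quad c_2=2,\quad c_{j+2}=\frac{j\,c_j}{j+1}.\tag{4.7}$$

They produce the weights $\mathsf P_2(\kappa)$, $f_3=4s^3+3s$ and $f_4=5s^4+4s^2$. The remaining $\kappa$ integrals are evaluated in Appendix A. We may replace $B$ by $b$, since the relative difference is $O(G^2)$.

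### C. The field along the world line

At $O(G)$ the tail is evaluated on the straight line, where

$$\hat\lambda=\lambda,\qquad g_1=\min(w,\delta),\qquad R=2b\cosh(u-\delta)\sinh\delta,\qquad d\tau'=\frac{dR}p .$$

Since $\partial g_1=-p^2\theta(\delta-w)$, the tail equals

$$\frac{qN_1}p\,\partial\Big[\frac{p^2}{2R^2}\Big|_{\delta=w}\Big]=\frac{qN_1}{8pb^2}\,\partial\operatorname{sech}^2(u-w).$$

Using $\partial=-p^2\partial_w$ and adding $-\dot q_E$, we obtain

$$\boxed{\ \psi_R=-\frac{qp}{b^2}\Big[M\frac{\sinh(u-w)}{\cosh^3(u-w)}-m_q\frac{\sinh u}{\cosh^3u}\Big]+O(G^2),\qquad \sinh u=\frac{vt}b.\ }\tag{4.8}$$

The whole PN series of the tail is a shift of the hyperbolic anomaly by the rapidity.

At the next order we add the first Born terms in $U_4$ and $N_2$. For a potential $V$, the Born term is

$$\frac1{4\pi}\int d^3x''\,V\,\frac{\delta(T-R_1-R_2)}{R_1R_2}=\tfrac12\overline V .$$

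Here $R_{1,2}$ are the distances from $\mathbf x''$ to the two points. The bar is the mean over the spheroid $R_1+R_2=T$ in its spheroidal angles. Hence

$$\psi_R=-\dot q_E+q\int^{\sigma^-}\!d\sigma'\,S\Big[\mathcal G_{\rm tail}+\tfrac12U_4\,\overline{\rho^{-4}}-\tfrac12N_2\,\partial_T^2\,\overline{\rho^{-2}}\Big]+O(G^3),\tag{4.9}$$

where only $n=1,2$ are needed in (4.2).

### D. Soft limit

The local part of $\mathcal W$ is a total derivative. The terms linear in the $O(G^2)$ coefficients also vanish, for two reasons:

- Changes of the orbit and of the charge act in flat space, where $\mathcal W=0$.
- The Born terms are finite-part integrals of $\rho^{-2}(\partial_t\Psi_0)^2$ and $\rho^{-4}\Psi_0^2$, with $\Psi_0$ the boosted Coulomb field. Integration over time and over the direction of motion leaves the planar convolution of $|\mathbf x_\perp|^{-1}$ with $|\mathbf x_\perp|^{-3}$. Its Fourier transform is constant, so it vanishes for $b\ne0$.

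Equation (4.5) then gives

$$\mathcal W=-\frac{\pi q^2N_1}{8p^2b}\int\! d\kappa\Big(2s+\frac1s\Big)\partial^2g_1+\frac{q^2N_1}{6p^2b^2}\int\! d\kappa\Big[N_1\mathsf P_2\partial^3g_2-(2\mathsf P_2\mathcal D+6C\kappa)\partial^2g_1\Big].\tag{4.10}$$

By Appendix A, the two integrals equal $p^3$ and $-2(2A-D)\lambda p^4$.

The measures $dt/\gamma$ and $S\,d\sigma$ differ by a term proportional to $G\,du$, and (4.8) integrates to zero in $u$. Therefore

$$\frac vb\int\psi_R\,dt=\frac{p\,\mathcal W}{qb}=-\frac{\pi qMp^2}{2b^2}-\frac{4qM\gamma}{3b^3}(3m_s+2Mp^2)+O(G^3).\tag{4.11}$$

The conservative correction to the radial action is $\mathcal W/2$. For a particle of mass $\mu$, the scattering angle at fixed $(v,b)$ changes by $-\partial_b\mathcal W/(2\mu p)$:

$$\delta\chi_{\rm cons}=-\frac{q^2M}\mu\Big[\frac\pi{4b^2}+\frac{4\gamma(3m_s+2Mp^2)}{3p^2b^3}\Big]+O(G^3).\tag{4.12}$$

For $r_b=0$, the first term is that of Ref. [4].

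## V. Energy and angular momentum losses

### A. Orders $G$ and $G^2$

At $O(G)$ the energy loss is proportional to $\int\mathsf P_2\,\partial^3g_1\,d\kappa=0$. The other tail terms from (4.5) are

$$\begin{aligned}\Delta J^{(1)}_{\rm tail}&=-\frac{q^2N_1}{6p^2b}\int d\kappa\,\mathsf P_2\Theta_1=\frac{q^2N_1}{6b}(1+2p^2),\\ \Delta E^{(2)}_{\rm tail}&=\frac{\pi q^2N_1}{128p^2b^3}\int d\kappa\big[N_1f_3\partial^4g_2-2(f_3\mathcal D+8C\kappa s)\partial^3g_1\big],\\ \Delta J^{(2)}_{\rm tail}&=\frac{\pi q^2N_1}{128p^2b^2}\int d\kappa\big[N_1f_3\Theta_2-2\big(f_3(\mathcal D-A\kappa/s^2)+8C\kappa s\big)\Theta_1\big].\end{aligned}\tag{5.1}$$

With $\mathcal L=\ln\frac{\gamma+1}2$, Appendix A gives

$$\begin{aligned}\int f_3\,\partial^4g_2&=-3p^5\mathcal L-\gamma(2p-3p^3)-8p^5,\\ \int(f_3\mathcal D+8C\kappa s)\,\partial^3g_1&=-A(2p^3+9p^5)+\tfrac83Cp^3-\lambda Dp^5(3w+2\lambda),\\ \int f_3\,\Theta_2&=\gamma p^4(6\mathcal L+13)-2p^2-6p^4,\\ \int\big(f_3(\mathcal D-A\kappa/s^2)+8C\kappa s\big)\Theta_1&=-\gamma p^2\big[\tfrac{16}3(S_1-D)-D(10p^2+6\gamma pw)\big].\end{aligned}\tag{5.2}$$

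The local terms (2.5) need the following integrals over the orbit (4.3), where $\rho_\sigma=d\rho/d\sigma$:

$$\begin{gathered}\int\frac{d\sigma}{\rho^3}\simeq\frac2{pb^2}+\frac{\pi A}{pb^3},\qquad \int\frac{d\sigma}{\rho^4}\simeq\frac\pi{2pb^3}+\frac{4A}{pb^4},\qquad \int\frac{d\sigma}{\rho^5}\simeq\frac4{3pb^4},\\ \int\frac{\rho_\sigma^2d\sigma}{\rho^4}\simeq\frac{\pi p}{8b^3}+\frac{4pA}{3b^4},\qquad \int\frac{\rho_\sigma^2d\sigma}{\rho^5}\simeq\frac{4p}{15b^4}.\end{gathered}$$

Put $\varkappa=(3m_q^2-2m_qm_b+m_b^2)/24$. Then

$$\begin{aligned}\Delta E^{(2)}_{\rm loc}&=\frac{\pi q^2\gamma}{b^3}\Big[\Big(\varkappa-\frac58M^2\Big)p+\frac{3M^2-2m_sm_b}{12p}\Big],\\ \Delta J_{\rm loc}&=-\frac{2q^2m_b}{3b}+\frac{\pi q^2}{b^2}\Big[\Big(\varkappa-\frac58M^2\Big)p^2+\frac{2m_b^2+2m_bM-13M^2+W_1^2}{12}-\frac{m_b(A+m_q)}3\Big].\end{aligned}\tag{5.3}$$

The $O(G^2)$ coefficients do not enter $\Delta E^{(2)}$, which is the square of the $O(G)$ amplitude. They enter $\Delta J^{(2)}$ linearly, in two ways.

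- The Born terms are integrals of $\rho^{-4}\partial_\phi(\Psi_0^2)$ and $\rho^{-2}\partial_\phi(\partial_t\Psi_0)^2$, because the advanced and retarded fields of a uniformly moving charge coincide. They vanish on integration over $\phi$.
- The change of orbit acts in flat space, where only the last term of (2.4) is linear in the perturbation. It gives $q^2p^2/3$ times the extra deflection $\pi A_2/b^2$. The gravitational analogue of this relation is in Ref. [14].

Adding these contributions, we find for any $\nu$

$$\boxed{\begin{aligned}\Delta E^{(2)}=\frac{\pi q^2}{b^3}\Big\{&\frac{m_s(M-\gamma m_b)}{6p}+Mp\Big(\frac M3+\frac{29m_s}{48}-\frac{m_q}6\Big)+\gamma p\Big(\varkappa-\frac{M^2}4\Big)\\&+\frac38M^2p^3(1-\mathcal L)+\frac3{16}M\gamma(2Mp^2-m_s)w\Big\},\end{aligned}}\tag{5.4}$$

$$\boxed{\ \Delta J^{(1)}=\frac{2q^2}{3b}(m_s+2Mp^2),\ }\tag{5.5}$$

$$\boxed{\begin{aligned}\Delta J^{(2)}=\frac{\pi q^2}{b^2}\Big\{&\frac{m_s(\gamma M-m_b)}{3p^2}+\frac{(\gamma M-m_b)(m_b+m_q)}3+m_s\Big(\frac58\gamma M-\frac76m_b\Big)\\&+p^2\Big[\varkappa+\frac{N_2}6-\frac{11}8M^2+\frac38\gamma M^2(1+2\mathcal L)\Big]-\frac{3M\gamma^2}{8p}(2Mp^2-m_s)w\Big\}.\end{aligned}}\tag{5.6}$$

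### B. Order $G^3$: the Coulomb part

At $O(G^3)$ the energy has two parts, $\Delta E^{(3)}=\Delta E_{\rm C}+\Delta E_{\rm NC}$. The first is the third-order term of the Coulomb model. The second is the interference of the $O(G)$ amplitude with the amplitude linear in $N_2,A_2,S_2,U_4$. Nothing else contributes, because uniform motion does not radiate.

Expanding (4.5) one order further gives

$$\Delta E^{(3)}_{\rm tail}=\frac{q^2N_1}{120p^2b^4}\big(-N_1^2\mathcal T_3+2N_1\mathcal T_2-4\mathcal T_1\big),$$

$$\begin{aligned}\mathcal T_3&=\int d\kappa\,f_4\,\partial^5g_3,\qquad \mathcal T_2=\int d\kappa\,(f_4\mathcal D+10C\kappa s^2)\,\partial^4g_2,\\ \mathcal T_1&=\int d\kappa\Big[\frac{A^2f_4}{2s^2}(4+\lambda\partial_\lambda+\kappa\partial_\kappa)+\frac{f_4}2\mathcal D^2+10C\kappa s^2\mathcal D+5C^2s^2\Big]\partial^3g_1 .\end{aligned}$$

In $\mathcal D^2$ all derivatives stand to the right. With $y_\pm=1/(\lambda\pm1)=pe^{\mp w}$, Appendix A yields

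$$\begin{aligned}\mathcal T_1={}&-A^2\big(\tfrac83y_+^3+2y_+^4+2y_-^3\big)+AD\lambda(4p^4+32p^6)+D^2\lambda^2(16p^6w+8\lambda p^6+4y_+^5)\\&-10CD\lambda(p^4+y_+^4)+\tfrac{20}3C^2y_+^3,\\ \mathcal T_2={}&\lambda D\big(16p^6w+24p^6-4p^4+\tfrac32p^2-8y_+^5+2y_+^3+y_+^2\big)\\&-2A(2y_+^4+4y_+^3+5y_+^2+5y_+)+5C(2y_+^4-y_+^2-y_+),\\ \mathcal T_3={}&4y_+^5-2y_+^4-9y_+^3-\tfrac{25}2(y_+^2+y_+).\end{aligned}\tag{5.7}$$

From here on we display the covariant case $\nu=0$, for which $\zeta=\beta$ in the Coulomb model. Equation (2.5) gives

$$\Delta E^{(3)}_{\rm loc}=\frac{\gamma q^2m_s}{b^4}\Big[\frac{2(3m_s^2+4m_sm_b+3m_b^2)}{3p^3}-\frac{16(6m_s^2+11m_sm_b+4m_b^2)}{9p}+\frac{32}{45}m_b(m_s+2m_b)p\Big].\tag{5.8}$$

Insert $y_\pm=p(\gamma\mp p)$, $A=2M+m_s/p^2$, $C=2m_b-m_s/p^2$ and $D=2M-m_s/p^2$. The sum of the tail and local parts is

$$\boxed{\begin{aligned}\Delta E_{\rm C}=\frac{q^2}{b^4}\Big\{&\gamma\Big[\frac{4m_s^3}{3p^3}+\frac{8m_s^2(17m_s+7m_b)}{45p}-\frac{16}{45}m_s(31m_s^2+52m_sm_b+19m_b^2)p\Big]\\&+\frac83Mm_s^2+\frac{32}{45}M\Big[m_s(16m_s+11m_b)p^2+(M^2+2m_b^2)p^3(p-\gamma)\Big]\\&+\frac{32}{15}M\gamma p^2D(2Mp-\gamma D)\,w\Big\}.\end{aligned}}\tag{5.9}$$

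### C. Order $G^3$: the non-Coulomb part

Let $a(\omega,\mathbf n)$ be the coefficient of $1/\rho$ in the outgoing wave, so that $dE/d\omega=(\omega^2/4\pi^2)\int d\Omega\,|a|^2$. Set $\omega=1$ and take the incoming velocity along $\hat{\mathbf z}$.

Consider a Fourier component $e^{i\mathbf K\cdot\mathbf x}$ of the potentials, marked by a tilde. Define

$$\boldsymbol\ell=\mathbf n-\mathbf K,\qquad \Lambda=\ell^2-1,\qquad x=-K_z .$$

The integral along the straight line imposes $\ell_z=\lambda$, that is, $x=\lambda-n_z$.

By (2.2), the orbit shifts by $\delta t=i\lambda\tilde N/x$ and $\delta\mathbf x=-i\mathbf K\tilde P/(2p^2x^2)$. By (2.1), the wave acquires the factor $(\tilde N+\tilde U)/\Lambda$. The Fourier transforms of $\rho^{-1}$, $\rho^{-2}$ and $\rho^{-4}$ are $4\pi/K^2$, $2\pi^2/K$ and $-\pi^2K$. The two amplitudes are therefore

$$\{a_1,a_2\}=\frac qp\int\frac{d^2K_\perp}{(2\pi)^2}\,e^{-i\boldsymbol\ell\cdot\mathbf b}\,\{4\pi\mathcal A_1,\ 2\pi^2\mathcal A_2\},$$

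$$\begin{aligned}\mathcal A_1&=\frac1{K^2}\Big[S_1-\frac{\lambda N_1}x+A\frac{\Lambda-K^2}{2x^2}+\frac{N_1}\Lambda\Big],\\ \mathcal A_2&=\frac1K\Big[S_2-\frac{\lambda N_2}x+A_2\frac{\Lambda-K^2}{2x^2}+\frac{N_2-\frac12U_4K^2}\Lambda\Big].\end{aligned}\tag{5.10}$$

By dimensional analysis, the interference spectrum has the form $b^{-3}F(\omega b)$. Its frequency integral is $b^{-4}\int_0^\infty F$, and

$$\int_0^\infty F=\frac1{2\pi}\int d^2b\;b^2\,\frac{dE}{d\omega}\Big|_{\omega=1}.$$

The weight $b^2$ is a polynomial, so Parseval's identity removes the Fourier integrals:

$$\Delta E_{\rm NC}=\frac{q^2}{p^2b^4}\big\langle\nabla_\perp\mathcal A_1\cdot\nabla_\perp\mathcal A_2\big\rangle,\qquad \langle\,\cdot\,\rangle=\frac1{2\pi^2}\int d\Omega\,d^2K_\perp\,(\cdot).\tag{5.11}$$

The gradient is with respect to $\mathbf K_\perp$ at fixed $\mathbf n$. The integrand falls as $K^{-3}$, so the integral converges.

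Appendix B evaluates (5.11) for arbitrary coefficients. Inserting (3.1) gives

$$\boxed{\ \Delta E_{\rm NC}=\frac{q^2}{p^2b^4}\sum_{j=0}^3m_s^{3-j}m_b^j\big(\lambda\,\mathsf a_j+w\,\mathsf b_j+\lambda\,\mathcal I\,\mathsf c_j\big),\ }\tag{5.12}$$

where

$$\mathcal I=\int_0^w\frac{\theta\,d\theta}{\sinh\theta}=\mathrm{Li}_2\Big(\tanh\frac w2\Big)-\mathrm{Li}_2\Big(-\tanh\frac w2\Big).$$

**Table I.** Coefficients in Eq. (5.12).

| $j$ | $\mathsf a_j$ | $\mathsf b_j$ | $\mathsf c_j$ |
|---|---|---|---|
| 0 | $-\frac{185}{12}p^4+\frac{471}{16}p^2-\frac{777}8$ | $\frac{45}4p^4+\frac{59}{16}p^2+\frac{1963}{48}+\frac{777}{8p^2}$ | $\frac{45}4p^5-\frac1{16}p^3-\frac14p$ |
| 1 | $-\frac{4547}{180}p^4+\frac{767}{18}p^2-\frac{211}3$ | $\frac{81}4p^4+\frac{27}4p^2+\frac{41}6+\frac{211}{3p^2}$ | $\frac{81}4p^5+p$ |
| 2 | $-\frac{1094}{45}p^4+\frac{1205}{36}p^2-\frac{437}6$ | $18p^4+\frac{21}4p^2+\frac{193}{12}+\frac{437}{6p^2}$ | $18p^5-\frac34p^3-p$ |
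| 3 | $-\frac{587}{45}p^4+16p^2+52$ | $9p^4+5p^2-\frac{152}3-\frac{52}{p^2}$ | $9p^5+2p^3$ |

Setting $m_b=0$ gives the energy radiated to infinity in Schwarzschild. There the horizon adds an imaginary monopole contact term proportional to $i\omega r_s^2$. It contributes a purely imaginary piece to $\mathcal A_2$, which does not interfere with the real $\mathcal A_1$. The horizon flux is a separate quantity and is not included.

### D. Limits and checks

At low velocity,

$$\begin{aligned}\frac{b^4}{q^2}\Delta E^{(3)}={}&\frac{4m_s^3}{3p^3}+\frac{2m_s^2(31m_s+12m_b)}{9p}+\frac83Mm_s^2\\&+\frac{m_s(1129m_s^2+1208m_sm_b+928m_b^2)}{90}p+\frac{32}9Mm_s(2m_s+m_b)p^2+O(p^3).\end{aligned}\tag{5.13}$$

We checked the results by three calculations that do not use (4.2) or (5.11).

**Multipole expansion.** At 1PN order the flux is $\dot{\mathsf M}^2+\frac13\ddot{\mathsf D}^2+\frac1{30}\dddot{\mathsf I}^2$, with dots now denoting $d/dt$. The moments are

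$$\mathsf M=Q+\tfrac q6(\rho^2)^{\cdot\cdot},\qquad \mathsf D=Q\mathbf x+\tfrac q{10}(\rho^2\mathbf x)^{\cdot\cdot},\qquad \mathsf I=qx^{\langle i}x^{j\rangle},\qquad Q=\frac{qS}{\gamma N}.$$

Integration along the orbit reproduces the first two PN orders of (5.4) and of (5.13).

**Tails.** Weighting the 1PN spectrum at $O(G^2)$ by the Sommerfeld correction $2\pi M\omega$ reproduces the $p^0$ and $p^2$ terms of (5.13).

**Slow motion at fixed $r_b$.** For $v\to0$ with $m_s\sim v^2$, only the dipole $q(r-2m_b)\hat{\mathbf x}$ radiates. Let $L=vb$ and $V^2=v^2+2m_s/r$, so that $\dot r^2=f_b(V^2-L^2/r^2)$. The second derivative of the dipole has components

$$\frac{\ddot{\mathsf D}_r}q=\frac{2m_bV^2-f_bm_s}{r^2}-\frac{4m_bL^2}{r^4},\qquad \frac{\ddot{\mathsf D}_\phi}q=\frac{4m_bL\dot r}{r^3}.$$

The cubic term of $\frac13\int\ddot{\mathsf D}^2dt$ is

$$\frac{q^2}{b^4}\Big(\frac{4m_s^3}{3v^3}+\frac{8m_s^2m_b}{3v}+\frac{464}{45}m_sm_b^2v+\frac{32}{105}m_b^3v^3\Big).$$

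These are the leading terms of all four monomials in $\Delta E_{\rm C}+\Delta E_{\rm NC}$. The last arises as $-\frac{32}3+\frac{384}{35}$, after three orders of cancellation in row 3 of Table I.

At high energy, individual terms grow as fast as $\gamma^8$. They cancel and leave

$$\Delta E^{(2)}\to\frac{3\pi}8(1+2\ln2)\frac{q^2M^2\gamma^3}{b^3},\qquad \Delta E^{(3)}\to\frac{3\pi^2}8\frac{q^2MN_2\gamma^3}{b^4}.\tag{5.14}$$

### E. Comparison with the PN results

We compare with the March 2025 arXiv version of Ref. [1], writing $\alpha=r_b/r_s$.

The expansion of (4.11) agrees with its soft limits at both PM orders, through its order $\eta^6$. For $\nu=1$, Eq. (4.8) agrees with its $\eta^3$, $\eta^4$ and $\eta^6$ terms, and with the $\alpha$-dependent part of its $\eta^5$ term.

At $\eta^5$ our field has the extra piece

$$\frac{qm_sv^3}{b^2}\sinh u\Big(\frac4{15\cosh^3u}+\frac4{3\cosh^5u}\Big).$$

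This equals the quadrupolar radiation-reaction field $-\frac1{30}x^ix^j\,d^5\mathsf I_{ij}/dt^5$, which must be present at this order.

For the losses, Ref. [1] pairs a $\nu=1$ source with a $\nu=0$ force. Taking that mixed value of the quadratic forms (5.4)–(5.6) reproduces its $\alpha$-dependent terms.

Its $\alpha$-independent 1PN coefficients differ from ours. They are recovered exactly if the force is integrated over $t$ instead of $\tau$ and the quadrupole flux is removed:

| Quantity and unit | This work | $d\tau\to dt$ | Quadrupole removed | Sum, as in [1] |
|---|---|---|---|---|
| $\Delta E^{(2)}$, in $\pi q^2r_s^2v/b^3$ | $5/48$ | $+1/24$ | $-37/360$ | $31/720$ |
| $\Delta J^{(1)}$, in $q^2r_sv^2/b$ | $2/3$ | $+1/6$ | $-4/15$ | $17/30$ |
| $\Delta J^{(2)}$, in $\pi q^2r_s^2/b^2$ | $5/24$ | $+1/8$ | $-7/30$ | $1/10$ |

## VI. Discussion

The losses of Ref. [1] are now known at every velocity, and the energy is known to one further PM order. Equations (2.5), (5.7) and (B3) hold for arbitrary expansion coefficients. They therefore apply to other backgrounds of the form (2.1), (2.2) whose interior does not contribute at these orders.

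Equation (5.14) shows one effect that is inaccessible to a PN expansion. The leading ultrarelativistic loss depends only on the mass, so it cannot distinguish a TS from a black hole. The next order can: at equal mass, the ratio of the two values of $\Delta E^{(3)}$ tends to

$$\frac{N_2}{15M^2/2}=\frac{4(\alpha^2+2\alpha+5)}{5(\alpha+2)^2}.$$

This falls from $32/45$ to $13/20$ across the stable range $1<\alpha<2$.

The pointwise field at $O(G^2)$ remains the quadrature (4.9), and we have not transformed the field to the frequency domain at nonzero frequency. The angular momentum at $O(G^3)$ is also left open. For $r_b=0$, we claim no novelty for the results through $O(G^2)$, which lie within the orders treated in Refs. [4, 5].

## Appendix A: Convolutions on the hyperbolic plane

Write $L_n[f]=\int_1^\infty f(\kappa)g_n(\lambda,\kappa)\,d\kappa$ and $\Delta=\partial(\lambda^2-1)\partial$. Since $L_n$ is a convolution of radial functions, the Laplacian satisfies $\Delta_\lambda g_n=\Delta_\kappa g_n$.

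Expand $\mathsf Q_0^n/n!=\sum_ja_{nj}\mathsf Q_j$ in Legendre functions. For $\kappa>\lambda$, the addition theorem gives $g_n=\sum_ja_{nj}\mathsf P_j(\lambda)\mathsf Q_j(\kappa)$. Divergent terms at large $\kappa$ are therefore polynomials in $\lambda$, and the derivatives in the main text remove them. Below, $\simeq$ means equality up to such polynomials. All derivatives follow from $\partial w=-p^2$ and $\partial p=-\lambda p^3$.

**First order.** Let $F=\int_1^\lambda f\,d\kappa$. From $g_1=\min(w,\delta)$,

$$\partial L_1[f]=-p^2F,\qquad \int f\,\partial\partial_\kappa g_1\,d\kappa=p^2f(\lambda),\qquad \int f\,\Theta_1\,d\kappa=2\,\partial(p^4F).\tag{A1}$$

The primitives that contain $\delta$ are

$$\begin{aligned}\int_1^\lambda\mathsf P_2\delta&=\frac{2\lambda w+1}{4p^2},&\qquad \int_1^\lambda\kappa s^2\delta&=\frac w{4p^4}+\frac{(\lambda-1)^2(\lambda+2)}{12},\\ \int_1^\lambda f_3\delta&=\frac{3\lambda w+1}{3p^3},&\qquad \int_1^\lambda f_4\delta^2&=\frac{2\lambda w^2+w}{2p^4}+\frac{(\lambda-1)^2(\lambda+2)}6 .\end{aligned}$$

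These give every integral of $g_1$ in the text.

**Polynomial weights.** By Green's identity, $[\Delta-j(j+1)]L_n[\mathsf P_j]$ is a polynomial of degree at most $j$, whose $\mathsf P_j$ coefficient is $-a_{nj}$. Also,

$$[\Delta-j(j+1)]\big(\mathsf P_j\ln(\lambda+1)\big)=2(\lambda-1)\mathsf P_j'+\mathsf P_j .$$

The operator is invertible on polynomials of degree below $j$, and $L_n$ is regular at $\lambda=1$. Hence

$$L_n[\mathsf P_j]\simeq-\frac{a_{nj}}{2j+1}\,\mathsf P_j(\lambda)\ln(\lambda+1).\tag{A2}$$

The large-argument series of $\mathsf Q_0^n$ give

$$a_{21}=\tfrac32,\quad a_{22}=0,\quad a_{23}=\tfrac7{12},\quad a_{32}=\tfrac54,\quad a_{34}=\tfrac{15}{16}.$$

The weights decompose as $f_4=\frac87(\mathsf P_4-\mathsf P_2)$, $f_4'=8\mathsf P_3$ and $\kappa s^2=\frac25(\mathsf P_3-\mathsf P_1)$. This gives $\mathcal T_3$ and the $A$ and $C$ terms of $\mathcal T_2$.

**Other second-order weights.** The function averaged in (4.2) has the Fourier series

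$$\mathsf Q_0=\min(w,\delta)+\sum_{j\ge1}\frac{\cos j\varphi}j\big(e^{-j|w-\delta|}-e^{-j(w+\delta)}\big).$$

Square it, average over $\varphi$, and apply $\Delta=p^2\partial_w^2$. Including the jump of $\partial_wg_2$ across $\kappa=\lambda$,

$$\Delta L_2[f]=\lim_{\epsilon\to0}\Big[\int_{|\kappa-\lambda|>\epsilon}\frac{\min(\kappa,\lambda)}{|\kappa^2-\lambda^2|}f\,d\kappa+f(\lambda)\ln(p\epsilon)\Big].$$

For $f=1/s$ the integral is elementary and gives $\Delta L_2[1/s]=-p\mathcal L$. Since $\delta=\mathsf Q_0(\kappa)$ is the Green function of $\Delta$, we also have $\Delta L_2[\delta]=-g_2(\lambda,1)=-w^2/2$.

Subtracting the value of $s^4$ or $s^2$ at $\kappa=\lambda$ gives, for $f=1/s$ or $f=\delta$,

$$\Delta L_2[s^4f]\simeq p^{-4}\Delta L_2[f]-\int_1^\lambda(\kappa+\lambda)(\kappa^2+\lambda^2-2)f\,d\kappa,$$

$$\Delta L_2[s]\simeq-\frac{\mathcal L}p-\int_1^\lambda\frac{\kappa+\lambda}s\,d\kappa .$$

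Differentiating, with $\partial\mathcal L=p-\lambda p^2$,

$$\begin{aligned}\partial^4\Delta L_2[s^3]&=-9p^5\mathcal L-\gamma(6p-9p^3)-24p^5,\\ \partial^3\Delta L_2[s]&=-3\lambda p^5\mathcal L-7\lambda p^5+p^2+3p^4,\\ \partial^5\Delta L_2[s^4\delta]&=64p^6w+96p^6-16p^4+6p^2 .\end{aligned}$$

The required weights reduce to these through

$$f_3=\tfrac13\Delta s^3,\qquad f_4\delta=\tfrac14\Delta(s^4\delta)+2\kappa s^2,\qquad \kappa f_3'=\Delta s^3+3\Delta s .$$

The last identity gives

$$\int f_3\Theta_2\,d\kappa=\tfrac13\lambda\,\partial^4\Delta L_2[s^3]-3\,\partial^3\Delta L_2[s]+2 .$$

The constant 2 is the limit of $\kappa f_3\,\partial^3g_2$ as $\kappa\to\infty$. This completes (5.2) and (5.7).

## Appendix B: Evaluating the interference integral

Split $\mathcal A_i=\mathcal A_i^w+\mathcal A_i^f$, where $\mathcal A_i^f$ is the term with $1/\Lambda$. Put $Z^{w,f}=-\frac18\nabla_\perp^2\mathcal A_1^{w,f}$. Integration by parts gives

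$$\tfrac18\langle\nabla_\perp\mathcal A_1\cdot\nabla_\perp\mathcal A_2\rangle=\langle Z^w\mathcal A_2\rangle+\langle Z^f\mathcal A_2^f\rangle-\tfrac18\langle\mathcal A_1^f\,\nabla_\perp^2\mathcal A_2^w\rangle.\tag{B1}$$

With $j_\perp=-2\mathbf n_\perp\cdot\mathbf K_\perp=\Lambda-K^2-2x(\lambda-x)$,

$$\begin{aligned}Z^w&=\Big(C-\frac{\lambda D}x\Big)\Big(\frac{x^2}{K^6}-\frac1{2K^4}\Big)+\frac{Aj_\perp}{2K^6},\\ Z^f&=N_1\Big[\frac{x^2}{K^6\Lambda}-\frac1{K^4\Lambda}+\frac{\lambda x}{K^4\Lambda^2}-\frac1{K^2\Lambda^2}+\frac1{p^2K^2\Lambda^3}\Big],\\ \nabla_\perp^2\mathcal A_2^w&=\frac1{K^3}\Big[S_2-\frac{A_2}2-\frac{\lambda(N_2-2A_2)}x-A_2\frac{\Lambda-K^2}{2x^2}\Big]-\frac3{K^5}\Big[S_2x^2-\lambda N_2x+\frac{A_2\Lambda}2\Big].\end{aligned}$$

Define $H_{i,j,n}=\langle x^iK^{-j}\Lambda^{-n}\rangle$. There are three cases.

**Terms without $1/\Lambda$.** Here

$$H_{i,j,0}=\frac2{j-2}\int_{\lambda-1}^{\lambda+1}x^{i+2-j}\,dx .$$

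The azimuthal means of $j_\perp$ and $j_\perp^2$ are $0$ and $2n_\perp^2K_\perp^2$. With $C_2=S_2-A_2$ and $D_2=N_2-A_2$,

$$\langle Z^w\mathcal A_2^w\rangle=\tfrac2{15}\lambda\Big[CC_2p^4-(CD_2+DC_2)\big(p^4+\tfrac43p^6\big)+DD_2(p^4+3p^6+2p^8)+\tfrac43AA_2p^6\Big].$$

**Terms with $i\ge0$.** Let $\Upsilon_n=\int_\lambda^\infty d\ell/\Lambda^n$, so that $\Upsilon_1=w$ and $2n\Upsilon_{n+1}=\lambda p^{2n}-(2n-1)\Upsilon_n$. Using $\ell$ and $K$ as variables,

$$H_{0,j,n}=2\int_\lambda^\infty \frac{d\ell}{\Lambda^n}\int_{\ell-1}^{\ell+1}K^{1-j}dK .$$

This gives

$$H_{0,1,n}=4\Upsilon_n,\qquad H_{0,3,n}=4\Upsilon_{n+1},\qquad H_{0,5,n}=4\Upsilon_{n+2}+\tfrac{16}3\Upsilon_{n+3}.$$

Differentiating in $\lambda$ at fixed $\mathbf n$ and $\boldsymbol\ell_\perp$ gives the recursion

$$jH_{i+1,j+2,n}=iH_{i-1,j,n}-2n\lambda H_{i,j,n+1}-\partial H_{i,j,n}.$$

From it,

$$\begin{aligned}H_{1,3,n}&=4p^{2n}-8n\lambda\Upsilon_{n+1},\qquad H_{1,5,n}=\tfrac13H_{1,3,n+1}+\tfrac83\lambda\Upsilon_{n+2},\\ H_{1,7,1}&=\tfrac4{15}\big(\lambda\Upsilon_4+2p^6+3p^8\big),\\ H_{2,5,n}&=\tfrac13\big[(4-8n)\lambda p^{2n+2}+8(n+1)(2n\lambda^2-1)\Upsilon_{n+2}\big],\\ H_{2,7,n}&=\tfrac1{15}\big[(12-8n)\lambda p^{2n+4}+8n\big(2(n+1)\lambda^2-1\big)\Upsilon_{n+3}\big].\end{aligned}$$

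**Terms with $i<0$.** By rotational invariance, we may fix $\mathbf n$ and average over $\hat{\mathbf z}$ on the cone $\hat{\mathbf z}\cdot\boldsymbol\ell=\lambda$. Put $\mu_K=\mathbf n\cdot\mathbf K/K=p^{-1}\sinh\theta$, so that $\Lambda=K(K-2\mu_K)$.

On the cone, $x=\bar x+\tilde x\cos\varphi$, with

$$\bar x=\frac{\lambda K(K-\mu_K)}{\ell^2},\qquad \bar x^2-\tilde x^2=\Big(\frac{K\cosh\theta}{p\ell}\Big)^2 .$$

The measure is $2K^2dK\,d\mu_K/\ell$, and the condition $\ell\ge\lambda$ becomes $K\ge e^\theta/p$. For $F=F(K,\Lambda)$ it follows that

$$\Big\langle\frac Fx\Big\rangle=2\int_{-w}^wd\theta\int_{e^\theta/p}^\infty KF\,dK,\qquad \Big\langle\frac F{x^2}\Big\rangle=2\lambda p^2\int_{-w}^w\frac{d\theta}{\cosh^2\theta}\int_{e^\theta/p}^\infty(K-\mu_K)F\,dK .$$

The $K$ integrals are elementary. Integrating by parts in $\theta$ leaves only $\mathcal I$:

$$\begin{aligned}H_{-1,3,1}&=2p^4+\tfrac12p^2-\tfrac12\gamma pw-\tfrac12p^3\mathcal I,\\ H_{-1,5,1}&=\tfrac43p^8+\tfrac23p^6-\tfrac7{96}p^4+\tfrac1{16}p^2+\gamma w\big(\tfrac3{32}p^3-\tfrac1{16}p\big)+\tfrac3{32}p^5\mathcal I,\\ H_{-2,3,1}&=\lambda\big(\tfrac83p^6+\tfrac14p^4-\tfrac34p^5\mathcal I\big)-\tfrac14(p^2+3p^4)w .\end{aligned}\tag{B2}$$

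**Result.** Collecting the terms of (B1),

$$\Delta E_{\rm NC}=\frac{8q^2}{p^2b^4}\Big(S_2I_S+N_2I_N+A_2I_A-\tfrac12U_4I_U\Big),\tag{B3}$$

$$\begin{aligned}I_S={}&\tfrac2{15}\lambda\big[(S_1-N_1)p^4-\tfrac43Dp^6\big]+\tfrac4{15}N_1(3\lambda^2-1)\Upsilon_4,\\ I_N={}&S_1\big[\tfrac4{15}(8\lambda^2-3)\Upsilon_4-\lambda\big(\tfrac2{15}p^4+\tfrac{14}{45}p^6\big)\big]+\lambda D\big[\tfrac12H_{-1,5,1}-\tfrac8{45}p^6-\tfrac8{15}p^8\big]\\&+N_1\big[\lambda\big(\tfrac18H_{-1,5,1}+\tfrac2{15}p^4+\tfrac{13}{90}p^6-\tfrac7{30}p^8\big)-\tfrac1{30}(74\lambda^2-33)\Upsilon_4\big],\\ I_A={}&\tfrac2{45}\lambda\big[4S_1p^6-D(5p^6+6p^8)\big]+\tfrac1{16}N_1\big[H_{0,5,1}-4\lambda H_{-1,5,1}-H_{-2,3,1}+\tfrac{56}{15}\lambda(p^6+2p^8)\big],\\ I_U={}&\lambda p^4\big[\tfrac23(A+N_1)-2S_1\big]+\big[\tfrac83(4\lambda^2-1)S_1-\tfrac23(11\lambda^2-3)N_1\big]\Upsilon_3+\tfrac12\lambda D\,H_{-1,3,1}.\end{aligned}$$

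Substituting (3.1) with $\nu=0$ gives Table I.

## References

1. G. Di Russo, M. Bianchi and D. Bini, Phys. Rev. D **112**, 024002 (2025), arXiv:2502.21040.
2. M. Bianchi, D. Bini and G. Di Russo, arXiv:2506.04876.
3. D. Bini, A. Geralico, C. Kavanagh, A. Pound and D. Usseglio, arXiv:2406.15878.
4. S. E. Gralla and K. Lobo, arXiv:2110.08681.
5. L. Barack et al., Phys. Rev. D **108**, 024025 (2023), arXiv:2304.09200.
6. C. Dlapa, G. Kälin, Z. Liu, J. Neef and R. A. Porto, Phys. Rev. Lett. **130**, 101401 (2023).
7. C. Kavanagh, J. Parra-Martinez and D. Usseglio, arXiv:2610.20451.
8. S. Maggio, J. Parra-Martinez and D. Usseglio, arXiv:2612.35386.
9. L. Hostler, J. Math. Phys. **5**, 591 (1964).
10. M. C. Gutzwiller, J. Math. Phys. **8**, 1979 (1967).
11. C. M. DeWitt and B. S. DeWitt, Physics **1**, 3 (1964); M. J. Pfenning and E. Poisson, Phys. Rev. D **65**, 084001 (2002).
12. T. C. Quinn, Phys. Rev. D **62**, 064029 (2000); E. Poisson, A. Pound and I. Vega, Living Rev. Relativ. **14**, 7 (2011).
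13. I. Bah and P. Heidmann, Phys. Rev. Lett. **126**, 151101 (2021).
14. T. Damour, Phys. Rev. D **102**, 124008 (2020).
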